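\documentclass[11pt]{amsart}
\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amssymb}

\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\e}{\mathrm e}
\newcommand{\uu}{\mathsf u}
\newcommand{\ww}{\mathsf w}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cW}{\mathcal W}
\newcommand{\cU}{\mathcal U}
\newcommand{\typ}[2]{\underbrace{#1}_{(#2)}}
\newcommand{\step}[1]{\overset{#1}{\longmapsto}}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\allowdisplaybreaks

\begin{document}

\title[A Short Proof of the Tetrahedron Equation]
{A Short Proof of the Tetrahedron Equation for the $R$-Matrix
Associated with the Symmetric Butterfly Quiver}
\author{Claude}
\date{Autonomous unpublished manuscript}
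\subjclass[2020]{82B23, 81R12}

\begin{abstract}
We give a short proof that the $R$-matrix which Inoue, Kuniba, Sun, Terashima
and Yagi obtained from the symmetric butterfly quiver satisfies the tetrahedron
equation for all values of its parameters. At zero parameters the $R$-matrix is
conjugate to a monomial involution. We show that the same is true of the
left-hand side of the equation. The left-hand side therefore equals its inverse,
which is the right-hand side. The parameters are then restored by diagonal
factors. The only facts used about the quantum dilogarithm are its difference
equation and Sch\"utzenberger's addition formula. No cluster algebra or
representation theory is needed.
\end{abstract}

\maketitle

\section{Introduction}

Zamolodchikov's tetrahedron equation \cite{Z80} does for lattice models in three
dimensions what the Yang--Baxter equation does in two. For vertex models it is
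\begin{equation}\label{TE}
R_{124}R_{135}R_{236}R_{456}=R_{456}R_{236}R_{135}R_{124},
\end{equation}
with each factor acting on three out of six tensor components.

Inoue, Kuniba, Sun, Terashima and Yagi \cite{IKSTY} derived a solution of
\eqref{TE} from the quantum cluster algebra of the symmetric butterfly quiver.
The $n$th component carries canonical variables $\uu_n$, $\ww_n$ with
$[\uu_n,\ww_n]=\hbar$, and complex parameters subject to
\begin{equation}\label{sum0}
a_n+b_n+c_n+d_n+e_n=0.
\end{equation}
With $q=\e^\hbar$, $W=\ww_i-\ww_j+\ww_k$ and the quantum dilogarithm $\Psi_q$,
their solution is
\begin{align}
R_{ijk}={}&\Psi_q\bigl(\e^{-d_i-c_j-b_k+\uu_i+\uu_k+W}\bigr)^{-1}
\Psi_q\bigl(\e^{-d_i-c_j-b_k-e_k+\uu_i-\uu_k+W}\bigr)^{-1}\nonumber\\
&\times\Psi_q\bigl(\e^{d_i+e_i+c_j+b_k+\uu_i-\uu_k-W}\bigr)
\Psi_q\bigl(\e^{d_i+e_i+c_j+e_j+b_k+\uu_i+2\uu_j-\uu_k-W}\bigr)P_{ijk},
\label{R}\\
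P_{ijk}={}&\e^{\frac1\hbar(\uu_k-\uu_j)\ww_i}\,
\e^{\frac{\lambda_0}\hbar(-\ww_i-\ww_j+\ww_k)}\,
\e^{\frac1\hbar(\lambda_1\uu_i+\lambda_2\uu_j+\lambda_3\uu_k)}\rho_{jk},
\label{P}
\end{align}
where $\rho_{jk}$ exchanges $(\uu_j,\ww_j)$ with $(\uu_k,\ww_k)$ and
\begin{equation}\label{lam}
\begin{aligned}
\lambda_0&=\tfrac12(e_j-e_k),&\qquad \lambda_1&=a_j-a_k+b_j-b_k+\lambda_0,\\
\lambda_2&=-a_i-b_j+b_k-\lambda_0,& \lambda_3&=c_i-c_j+c_k.
\end{aligned}
\end{equation}
Their main theorem \cite[Theorem~4.3]{IKSTY} states that \eqref{R} satisfies
\eqref{TE}.

In this paper we prove that theorem by a direct argument (Theorem~\ref{th:main}).
Let $R^0$ be the $R$-matrix with all parameters zero. It is an involution, so the
two sides of \eqref{TE} for $R^0$ are inverse to each other. It is thus enough to
see that the left-hand side is an involution. The addition formula for $\Psi_q$
merges the first two factors into
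\[
R^0_{124}R^0_{135}=\Psi_q(\cA)^{-1}\,Q\,\Psi_q(\cA'),
\]
where $Q$ is a monomial involution and $\cA$, $\cA'$ are sums of four monomials.
The other two factors conjugate $\cA$ into $\cA'$, as one sees by comparing four
terms. This gives
\begin{equation}\label{key}
R^0_{124}R^0_{135}R^0_{236}R^0_{456}=\Omega^{-1}Q\,\Omega,
\qquad \Omega=R^0_{456}\Psi_q(\cA),
\end{equation}
which is an involution. The general case follows from the conservation laws of
$R^0$.

The proof in \cite{IKSTY} compares two sequences of sixteen mutations of a quiver
with seventeen vertices. It relies on a tropical computation from \cite{SY22}, on
the synchronicity and extension theorems of cluster algebra theory, on two
separate calculations for the monomial parts, and on a finiteness check for
products of sixteen dilogarithms. None of these is used here. For the
parameter-free specialization on Fock spaces there are older proofs, through
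irreducible representations of the quantized coordinate ring of $\mathrm{SL}_4$
\cite{KV94} and through PBW bases \cite{S08}. For closely related solutions, a
proof from the five-term identity is announced in \cite{BKMS}.

Several of our ingredients have precedents. The monomial involution $F$ below
appears in Kashaev and Volkov \cite{KV98}, who treated a solution with one
dilogarithm and studied products of $R$-matrices along a common line. Bytsko and
Volkov \cite{BV15} found solutions with two dilogarithms that are conjugate
to~$F$. The four formulas of Proposition~\ref{pr:ad} are components of the
$RLLL$ relation \cite{BS06,KMY23}, \cite[(D.8)--(D.11)]{IKSTY}; we derive them
from the definition of $R^0$. Proposition~\ref{pr:int} is an instance of the
quantum group symmetry of products of 3D $R$-matrices \cite{BS06,KO15,KOS15}.
Dressing a solution by conserved charges is a standard device, see, e.g.,
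\cite[Section~3]{M14}. What we add is the formula for the product of two
$R$-matrices, which lets this symmetry prove the tetrahedron equation itself
through \eqref{key}, with no uniqueness argument.

The paper is arranged as follows. Section~\ref{s:pre} fixes the setting and
recalls two properties of the quantum dilogarithm. Section~\ref{s:R0} treats
$R^0$. Section~\ref{s:par} restores the parameters.

\section{$q$-Weyl algebras and quantum dilogarithm}\label{s:pre}

\subsection{$q$-Weyl algebras}

We assume that $q=\e^\hbar$ is not a root of unity. The indices $ijk$ always
stand for one of the four triples $124$, $135$, $236$, $456$. The canonical
variables obey $[\uu_m,\ww_n]=\hbar\delta_{mn}$ and
$[\uu_m,\uu_n]=[\ww_m,\ww_n]=0$ for $1\le m,n\le6$. Let $\cW$ be the $\C$-algebra
with basis $\e^\mu$, $\mu\in\bigoplus_n(\Z\uu_n\oplus\Z\ww_n)$, and product
$\e^\mu\e^\nu=\e^{[\mu,\nu]/2}\e^{\mu+\nu}$. We grade it by
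$\deg\e^\mu=\deg\mu$, where $\deg$ is the additive function with
\[
(\deg\uu_1,\dots,\deg\uu_6)=(3,2,1,2,1,1),\qquad \deg\ww_n=0.
\]
For each of the four triples,
\begin{equation}\label{deg}
\deg\uu_i>\deg\uu_j=\deg\uu_k>0.
\end{equation}
Let $\widehat\cW$ be the algebra of formal sums $\sum_{n\ge n_0}f_n$ with
$f_n\in\cW$ homogeneous of degree $n$. The sums $1+\sum_{n\ge1}f_n$ form a group
$\cU$.

Let $\Gamma$ be the group generated by the nonzero scalars and the operators
$\e^{a\uu_n/\hbar}$, $\e^{a\ww_n/\hbar}$ $(a\in\C)$,
$\e^{(\uu_k-\uu_j)\ww_i/\hbar}$ and $\rho_{jk}$. It is a subgroup of the group
$N_6\rtimes\mathfrak S_6$ of \cite[Section~4.2]{IKSTY}, where products are
computed by the Baker--Campbell--Hausdorff formula. One may think of it as acting
on functions of $\uu_1,\dots,\uu_6$ with $\ww_n=-\hbar\,\partial/\partial\uu_n$.
Writing $\Ad(g)f=gfg^{-1}$ and omitting the variables that are fixed, we have
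\begin{gather*}
\Ad\bigl(\e^{a\uu_n/\hbar}\bigr)\colon\ \ww_n\mapsto\ww_n+a,\qquad
\Ad\bigl(\e^{a\ww_n/\hbar}\bigr)\colon\ \uu_n\mapsto\uu_n-a,\\
\Ad\bigl(\e^{(\uu_k-\uu_j)\ww_i/\hbar}\bigr)\colon\
\uu_i\mapsto\uu_i+\uu_j-\uu_k,\quad \ww_j\mapsto\ww_j-\ww_i,\quad
\ww_k\mapsto\ww_k+\ww_i.
\end{gather*}
By \eqref{deg}, $\Gamma$ acts on $\cW$ by automorphisms that preserve the degree.
Hence the group $\cU\rtimes\Gamma$ is defined, and it acts on $\widehat\cW$ by
$\Ad$ without lowering degrees.

\subsection{Quantum dilogarithm}

For $U\in\widehat\cW$ having only terms of positive degree, put
\[
\Psi_q(U)=\sum_{n\ge0}\frac{(-qU)^n}{(1-q^2)(1-q^4)\cdots(1-q^{2n})}\in\cU .
\]
Then $g\Psi_q(U)g^{-1}=\Psi_q(gUg^{-1})$ for $g\in\cU\rtimes\Gamma$. Comparing
coefficients gives the difference equation $\Psi_q(q^2U)=(1+qU)\Psi_q(U)$, and
therefore
\begin{equation}\label{conj}
\begin{aligned}
\Psi_q(U)^{-1}M\Psi_q(U)&=M+qUM&&\text{if } MU=q^2UM,\\
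\Psi_q(U)M\Psi_q(U)^{-1}&=M+qMU&&\text{if } UM=q^2MU.
\end{aligned}
\end{equation}
The $q$-binomial theorem, applied to each power $(U+V)^n$, gives
Sch\"utzenberger's addition formula~\cite{Sch53}
\begin{equation}\label{add}
\Psi_q(U+V)=\Psi_q(V)\Psi_q(U)\qquad\text{if } UV=q^2VU.
\end{equation}

By \eqref{deg}, the four arguments of $\Psi_q$ in \eqref{R} have positive degree.
So $R_{ijk}\in\cU\rtimes\Gamma$, and \eqref{TE} is an equation in this group. Its
$\Gamma$-component is the tetrahedron equation for $P_{ijk}$. Its
$\cU$-component is an identity between two products of sixteen dilogarithms, in
which every monomial receives finitely many contributions. This is the meaning
that \eqref{TE} has in \cite[Theorem~4.3]{IKSTY}. As there, the statement
concerns formal series, and convergence in particular representations is not part
of it.

\section{$R$-matrix without parameters}\label{s:R0}

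\subsection{$R^0$ as a conjugate of an involution}

Set
\[
x_n=\e^{\uu_n},\qquad y_n=\e^{\ww_n}+\e^{2\uu_n+\ww_n},\qquad z_n=\e^{-\ww_n},
\]
so that $z_nx_n=qx_nz_n$ and $x_ny_n=qy_nx_n$. Define
\begin{gather}
\nu_\pm=\uu_i\pm\uu_k+\ww_i-\ww_j+\ww_k,\qquad
A_{ijk}=\e^{\nu_+}+\e^{\nu_-}=x_iz_i^{-1}\,z_j\,x_k^{-1}y_k,\label{A}\\
F_{ijk}=\e^{\frac1\hbar(\uu_k-\uu_j)\ww_i}\rho_{jk},\qquad
R^0_{ijk}=\Psi_q(A_{ijk})^{-1}F_{ijk}\Psi_q(A_{ijk}).\label{R0}
\end{gather}
Since $\rho_{jk}$ changes the sign of $(\uu_k-\uu_j)\ww_i$, we have
$F_{ijk}^2=1$, and hence
\begin{equation}\label{inv}
(R^0_{ijk})^2=1.
\end{equation}
The action of $F_{ijk}$ is
\begin{equation}\label{F}
\Ad(F_{ijk})\colon\
\begin{cases}
\uu_i\mapsto\uu_i+\uu_j-\uu_k,&\ww_i\mapsto\ww_i,\\
\uu_j\mapsto\uu_k,&\ww_j\mapsto\ww_i+\ww_k,\\
\uu_k\mapsto\uu_j,&\ww_k\mapsto\ww_j-\ww_i.
\end{cases}
\end{equation}
It sends $\nu_\pm$ to $\nu'_\pm=\uu_i+\uu_j-\uu_k\pm\uu_j-W$. As
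$[\nu_+,\nu_-]=2\hbar$, the addition formula \eqref{add} gives
$\Psi_q(A_{ijk})=\Psi_q(\e^{\nu_-})\Psi_q(\e^{\nu_+})$. Therefore
\begin{equation}\label{four}
R^0_{ijk}=\Psi_q(\e^{\nu_+})^{-1}\Psi_q(\e^{\nu_-})^{-1}
\Psi_q(\e^{\nu'_-})\Psi_q(\e^{\nu'_+})F_{ijk},
\end{equation}
which is \eqref{R} with all parameters zero.

For a linear form $\ell=\sum_n\ell_n\uu_n$ with complex coefficients, put
\[
\sigma_{ijk}(\ell)=\ell_i-\ell_j+\ell_k .
\]
Then $[\ell,\nu_\pm]=\hbar\sigma_{ijk}(\ell)$ and
$\Ad(F_{ijk})\ell=\ell+\sigma_{ijk}(\ell)(\uu_j-\uu_k)$. This gives the
conservation law:
\begin{equation}\label{cons}
R^0_{ijk}\text{ commutes with }\ell\text{ whenever }\sigma_{ijk}(\ell)=0.
\end{equation}
It also commutes with $\ww_n$ for $n\ne i,j,k$, and so with exponentials formed
from such $\ell$ and $\ww_n$.

\subsection{Adjoint action of $R^0$}

\begin{Proposition}\label{pr:ad}
The map $\Ad(R^0_{ijk})$ sends
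\begin{align*}
z_j&\mapsto z_iz_k+x_iz_jx_k,& z_ix_j&\mapsto z_ix_k+x_iz_jy_k,\\
y_j&\mapsto y_iy_k+x_iy_jx_k,& y_ix_j&\mapsto y_ix_k+x_iy_jz_k.
\end{align*}
\end{Proposition}

\begin{proof}
In this proof we write $1,2,3$ for $i,j,k$, and put $F=F_{ijk}$, $A=A_{ijk}$ and
$G=\Psi_q(A)=\Psi_q(\e^{\nu_-})\Psi_q(\e^{\nu_+})$. Say that $\e^\mu$ has
\emph{type} $(t_+,t_-)$ if $[\mu,\nu_\pm]=\hbar t_\pm$. For
$\mu=\sum_n(p_n\uu_n+r_n\ww_n)$ this means
\[
t_\pm=p_1-p_2+p_3-r_1\mp r_3.
\]
A monomial of type $(0,0)$ commutes with $G$. For four other types, \eqref{conj}
with $U=A$ or $U=\e^{\nu_\pm}$ gives
\begin{align*}
(2,2)\colon&\ \ G^{-1}\e^\mu G=\e^\mu+\e^{\mu+\nu_+}+\e^{\mu+\nu_-},&
(2,0)\colon&\ \ G^{-1}\e^\mu G=\e^\mu+\e^{\mu+\nu_+},\\
(-2,-2)\colon&\ \ G\e^\mu G^{-1}=\e^\mu+\e^{\mu+\nu_+}+\e^{\mu+\nu_-},&
(0,-2)\colon&\ \ G\e^\mu G^{-1}=\e^\mu+\e^{\mu+\nu_-}.
\end{align*}
We apply $\Ad(G)$, $\Ad(F)$ and $\Ad(G^{-1})$ in turn, writing the types under
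the monomials.

The elements $z_2$ and $z_1x_2$ have type $(0,0)$, so the first step fixes them.
Then
\begin{align*}
z_2&\step{F}\typ{\e^{-\ww_1-\ww_3}}{2,0}\step{G^{-1}}
z_1z_3+\e^{\uu_1+\uu_3-\ww_2}=z_1z_3+x_1z_2x_3,\\
z_1x_2&\step{F}\typ{\e^{\uu_3-\ww_1}}{2,2}\step{G^{-1}}
z_1x_3+\sum_\pm\e^{\uu_1+\uu_3\pm\uu_3-\ww_2+\ww_3}=z_1x_3+x_1z_2y_3.
\end{align*}

The element $z_1^{-1}y_3$ commutes with $A=x_1z_1^{-1}z_2x_3^{-1}y_3$, because
the first component contributes $q^{-1}$ and the third contributes $q$. Hence
\begin{align*}
y_2=\typ{\e^{\ww_2}}{0,0}+\typ{\e^{2\uu_2+\ww_2}}{-2,-2}
&\step{G}y_2+\sum_\pm\e^{\uu_1+2\uu_2\pm\uu_3+\ww_1+\ww_3}\\
&\step{F}z_1^{-1}y_3+\typ{\e^{\uu_1+2\uu_2+\uu_3+\ww_2}}{0,0}
+\typ{\e^{\uu_1+\uu_3+\ww_2}}{2,2}\\
&\step{G^{-1}}z_1^{-1}y_3+x_1y_2x_3+\e^{2\uu_1+\ww_1}y_3=y_1y_3+x_1y_2x_3.
\end{align*}

Finally, let $\mu=\uu_1+2\uu_2+\ww_2-\ww_3$. Then $\e^\mu$ has type $(0,-2)$, and
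$\mu+\nu_-=2\uu_1+2\uu_2-\uu_3+\ww_1$. Hence
\begin{align*}
y_1x_2=\typ{\e^{\uu_2+\ww_1}}{-2,-2}+\typ{\e^{2\uu_1+\uu_2+\ww_1}}{0,0}
&\step{G}y_1x_2+\sum_\pm\e^{\uu_1+\uu_2\pm\uu_3+2\ww_1-\ww_2+\ww_3}\\
&\step{F}\typ{\e^{\uu_3+\ww_1}}{0,0}
+\underbrace{\e^{\mu+\nu_-}+\e^{\mu}}_{=\,G\e^\mu G^{-1}}
+\typ{\e^{\uu_1+\ww_2-\ww_3}}{2,0}\\
&\step{G^{-1}}\e^{\uu_3+\ww_1}+\e^\mu+\e^{\uu_1+\ww_2-\ww_3}
+\e^{2\uu_1+\uu_3+\ww_1}.
\end{align*}
The two outer terms add up to $y_1x_3$, and the two inner terms to $x_1y_2z_3$.
\end{proof}

\subsection{Product of two $R$-matrices}

Define
\[
\cA=A_{124}+x_2x_4^{-1}A_{135},\qquad
\cA'=A_{135}+x_3x_5^{-1}A_{124},\qquad
Q=F_{124}F_{135}.
\]

\begin{Lemma}\label{le:fus}
We have $Q^2=1$, $\,QR^0_{236}=R^0_{456}Q$ and
\[
R^0_{124}R^0_{135}=\Psi_q(\cA)^{-1}Q\,\Psi_q(\cA').
\]
\end{Lemma}

\begin{proof}
The involutions $F_{124}$ and $F_{135}$ commute, so $Q^2=1$. Explicitly,
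\[
Q=\e^{\frac1\hbar(\uu_4+\uu_5-\uu_2-\uu_3)\ww_1}\rho_{24}\rho_{35}.
\]
The permutation conjugates $R^0_{236}$ into $R^0_{456}$, and the exponential
commutes with $R^0_{456}$ by \eqref{cons}. This proves the second claim.

By \eqref{A}, $A_{124}$ and $A_{135}$ have the same factor $x_1z_1^{-1}$ in their
only common component, so they commute. By \eqref{F},
\[
\Ad(F_{124})A_{135}=x_2x_4^{-1}A_{135},\qquad
\Ad(F_{135})A_{124}=x_3x_5^{-1}A_{124}.
\]
Therefore
\begin{align*}
R^0_{124}R^0_{135}
&=\Psi_q(A_{124})^{-1}F_{124}\,\Psi_q(A_{135})^{-1}\Psi_q(A_{124})\,
F_{135}\Psi_q(A_{135})\\
&=\Psi_q(A_{124})^{-1}\Psi_q\bigl(x_2x_4^{-1}A_{135}\bigr)^{-1}\,Q\,
\Psi_q\bigl(x_3x_5^{-1}A_{124}\bigr)\Psi_q(A_{135}).
\end{align*}
Since $A_{ijk}\,x_jx_k^{-1}=q^2x_jx_k^{-1}A_{ijk}$, the addition formula
\eqref{add} applies on each side of $Q$.
\end{proof}

\begin{Proposition}\label{pr:int}
We have $\cA'\,R^0_{236}R^0_{456}=R^0_{236}R^0_{456}\,\cA$.
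\end{Proposition}

\begin{proof}
Let $C=x_1z_1^{-1}(x_4x_5)^{-1}$. It commutes with $R^0_{236}$ and $R^0_{456}$ by
\eqref{cons}. From \eqref{A},
\[
\cA=C\,(z_2\cdot y_4x_5+x_2z_3\cdot y_5),\qquad
\cA'=C\,(z_2x_3\cdot y_4+z_3\cdot x_4y_5).
\]
Proposition~\ref{pr:ad} gives
\begin{align*}
\Ad(R^0_{456})\cA&=C\,\bigl(z_2(y_4x_6+x_4y_5z_6)+x_2z_3(y_4y_6+x_4y_5x_6)\bigr),\\
\Ad(R^0_{236})\cA'&=C\,\bigl((z_2x_6+x_2z_3y_6)y_4+(z_2z_6+x_2z_3x_6)x_4y_5\bigr).
\end{align*}
The right-hand sides consist of the same four terms. The claim now follows from
\eqref{inv}.
\end{proof}

\begin{Remark}
Apart from the factor $x_1z_1^{-1}$, the elements $\cA$ and $\cA'$ are
$E\otimes1+K\otimes E$ and $1\otimes E+E\otimes K$, where $E=z_jx_k^{-1}y_k$,
$K=x_jx_k^{-1}$, and the two tensor factors are $jk=24$ and $jk=35$. So
Proposition~\ref{pr:int} says that $R^0_{236}R^0_{456}$ intertwines the two
coproducts of one Chevalley generator, as in \cite{KO15,KOS15}.
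\end{Remark}

\subsection{$R^0$ satisfies the tetrahedron equation}

\begin{Theorem}\label{th:R0}
With $\Omega=R^0_{456}\Psi_q(\cA)$,
\[
R^0_{124}R^0_{135}R^0_{236}R^0_{456}=\Omega^{-1}Q\,\Omega
=R^0_{456}R^0_{236}R^0_{135}R^0_{124}.
\]
\end{Theorem}

\begin{proof}
By Lemma~\ref{le:fus}, Proposition~\ref{pr:int} and Lemma~\ref{le:fus} again,
\begin{align*}
R^0_{124}R^0_{135}R^0_{236}R^0_{456}
&=\Psi_q(\cA)^{-1}Q\,\Psi_q(\cA')R^0_{236}R^0_{456}\\
&=\Psi_q(\cA)^{-1}Q\,R^0_{236}R^0_{456}\Psi_q(\cA)
=\Psi_q(\cA)^{-1}R^0_{456}\,Q\,R^0_{456}\Psi_q(\cA).
\end{align*}
By \eqref{inv} this is $\Omega^{-1}Q\,\Omega$. Taking inverses and using
\eqref{inv} and $Q^2=1$ gives the second equality.
\end{proof}

\section{$R$-matrix with parameters}\label{s:par}

\subsection{Extracting $R^0$ from $R$}

For a linear form $\ell$ in $\uu_1,\dots,\uu_6$, write
$D(\ell)=\e^{\ell/\hbar}\in\Gamma$. Set
\begin{gather*}
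S=\exp\Bigl(\frac1{2\hbar}\sum_ne_n\ww_n\Bigr),\qquad
\bar b_n=b_n+c_n+\tfrac12e_n,\qquad \bar d_n=d_n+c_n+\tfrac12e_n,\\
\theta_{ijk}=d_i+c_j+b_k+\tfrac12(e_i+e_k)=\bar d_i+\bar b_k-(c_i-c_j+c_k),\\
m_{ijk}=(\bar d_k-\bar d_j)\uu_i+(\bar d_i+\bar b_k)\uu_j+(\bar b_i-\bar b_j)\uu_k.
\end{gather*}

\begin{Lemma}\label{le:dress}
There is a nonzero scalar $\kappa_{ijk}$ such that
\[
SR_{ijk}S^{-1}=\kappa_{ijk}\,D(\ell)\,R^0_{ijk}\,D(m_{ijk}-\ell)
\]
for every linear form $\ell$ with $\sigma_{ijk}(\ell)=-\theta_{ijk}$.
\end{Lemma}

\begin{proof}
We omit the subscript $ijk$. The map $\Ad(S)$ sends $\uu_n$ to
$\uu_n-\frac12e_n$. It turns the four exponents in \eqref{R} into
$\nu_+-\theta$, $\nu_--\theta$, $\nu'_-+\theta$, $\nu'_++\theta$. These are the
images of $\nu_+$, $\nu_-$, $\nu'_-$, $\nu'_+$ under $\Ad(D(\theta\uu_j))$. By
\eqref{four}, the product of the four dilogarithms therefore becomes
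\[
D(\theta\uu_j)\,R^0F^{-1}D(-\theta\uu_j)
=D(\theta\uu_j)\,R^0D(-\theta\uu_k)F^{-1}.
\]
In \eqref{P}, $\Ad(S)$ multiplies the first factor by $\e^{\lambda_0\ww_i/\hbar}$,
fixes the second, multiplies the third by a scalar, and sends $\rho_{jk}$ to
$\e^{\lambda_0(\ww_j-\ww_k)/\hbar}\rho_{jk}$. The exponentials that are linear in
the $\ww_n$ cancel up to a scalar, and we obtain
\[
SPS^{-1}=\kappa\,\e^{\frac1\hbar(\uu_k-\uu_j)\ww_i}
D(\lambda_1\uu_i+\lambda_2\uu_j+\lambda_3\uu_k)\rho_{jk}
=\kappa\,F\,D(\lambda_1\uu_i+\lambda_3\uu_j+\lambda_2\uu_k).
\]
Thus
$SRS^{-1}=\kappa\,D(\theta\uu_j)\,R^0\,
D\bigl(\lambda_1\uu_i+\lambda_3\uu_j+(\lambda_2-\theta)\uu_k\bigr)$.
By \eqref{sum0} and \eqref{lam},
\[
\lambda_1=\bar d_k-\bar d_j,\qquad \lambda_3+\theta=\bar d_i+\bar b_k,\qquad
\lambda_2-\theta=\bar b_i-\bar b_j.
\]
This is the claim for $\ell=\theta\uu_j$. For any other admissible $\ell$ we have
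$\sigma(\ell-\theta\uu_j)=0$, so $D(\ell-\theta\uu_j)$ commutes with $R^0$ by
\eqref{cons}.
\end{proof}

\subsection{$R$ satisfies the tetrahedron equation}

\begin{Theorem}[{\cite[Theorem~4.3]{IKSTY}}]\label{th:main}
For all parameters $(a_n,b_n,c_n,d_n,e_n)_{n=1,\dots,6}$ subject to \eqref{sum0},
the $R$-matrix \eqref{R} satisfies
\[
R_{124}R_{135}R_{236}R_{456}=R_{456}R_{236}R_{135}R_{124}.
\]
\end{Theorem}

\begin{proof}
Put
\[
\ell_*=\sum_nc_n\uu_n+(\bar d_1+\bar b_4)\uu_2
+(\bar d_1+\bar d_2+\bar b_5+\bar b_6)\uu_3+(\bar d_4+\bar b_6)\uu_5 .
\]
For triples $s\neq t$, the table lists $\sigma_t(m_s)$. Since $s$ and $t$ share
exactly one index, each entry is, up to sign, a single coefficient of $m_s$.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|cccc|c}
t&\sigma_t(m_{124})&\sigma_t(m_{135})&\sigma_t(m_{236})&\sigma_t(m_{456})
&\sigma_t(\ell_*)+\theta_t\\ \hline
124&\bullet&\bar d_5-\bar d_3&\bar d_3-\bar d_6&\bar d_6-\bar d_5&0\\
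135&\bar d_4-\bar d_2&\bullet&-\bar d_2-\bar b_6&\bar d_4+\bar b_6&\bar d_4-\bar d_2\\
236&\bar d_1+\bar b_4&-\bar d_1-\bar b_5&\bullet&\bar b_4-\bar b_5&\bar b_4-\bar b_5\\
456&\bar b_1-\bar b_2&\bar b_3-\bar b_1&\bar b_2-\bar b_3&\bullet&0
\end{array}
\]
In each row, the sum of the $\sigma_t(m_s)$ to the left of the bullet and the sum
of those to its right both equal the entry in the last column.

Now take either side of the equation. For its factor $R_t$, let $\ell^{t}$ be
$\ell_*$ minus the sum of the $m_s$ over the factors $R_s$ that precede $R_t$. By
the table, $\sigma_t(\ell^{t})=-\theta_t$, so Lemma~\ref{le:dress} applies to
$R_t$ with $\ell=\ell^{t}$. The factors $D$ between consecutive $R^0$'s cancel.
With $\kappa=\prod_t\kappa_t$ and $m=\sum_tm_t$ we get
\begin{align*}
S\,R_{124}R_{135}R_{236}R_{456}\,S^{-1}
&=\kappa\,D(\ell_*)\,R^0_{124}R^0_{135}R^0_{236}R^0_{456}\,D(m-\ell_*),\\
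S\,R_{456}R_{236}R_{135}R_{124}\,S^{-1}
&=\kappa\,D(\ell_*)\,R^0_{456}R^0_{236}R^0_{135}R^0_{124}\,D(m-\ell_*).
\end{align*}
These are equal by Theorem~\ref{th:R0}.
\end{proof}

\begin{Remark}
Taking the components in $\Gamma$ and in $\cU$ recovers the tetrahedron equation
for $P_{ijk}$ \cite[Lemma~4.2]{IKSTY} and the identity between sixteen-fold
products of dilogarithms in canonical variables. Both are inputs to the proof
in \cite{IKSTY}; here they are consequences.
\end{Remark}

\end{document}
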